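\documentclass[12pt]{article}
\usepackage[margin=0.79in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\A{{\mathbb A}}\def\PP{{\mathbb P}}\def\hZ{\widehat{\mathbb Z}}
\def\fH{{\mathfrak H}}\def\fg{{\mathfrak g}}\def\bG{{\mathbf G}}\def\g{\gamma}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cD{{\mathcal D}}\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}\def\cK{{\mathcal K}}\def\cP{{\mathcal P}}\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}\def\cX{{\mathcal X}}\def\cY{{\mathcal Y}}\def\cZ{{\mathcal Z}}
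\newcommand{\GL}{\operatorname{GL}}\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\res}{\operatorname{res}}\newcommand{\reg}{\operatorname{reg}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Integral Manin Relations and the Universality\\ of the Beilinson-Kato Modular Symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Busuioc, Park, Patashnick and Stevens built $\GL_n$ modular symbols from Steinberg products of Siegel units, using the Manin relations modulo torsion. We strengthen their theorem in two ways. First, we compute the Manin relation exactly in the integral $K_2$-group of the modular curve of level $N$: its value is a single symbol involving the Weil pairing. This gives integral modular symbols for all $n$, with a multiplier that is optimal when $n=2$ and $N$ is prime to $6$. Second, we prove that modulo torsion there are no further relations: the distribution and Manin relations present, in all degrees, the subring of Milnor $K$-theory generated by the Siegel units.
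\end{abstract}

\tableofcontents

\section{Introduction}

This note answers two questions about the modular symbols made from Siegel units: what becomes of their defining relations when torsion is kept, and whether they satisfy any other relations.

Let $A(N)=\frac1N\Z^2/\Z^2$, let $k_\infty$ be the union of the complex function fields of the modular curves $Y(N)$, and put $\tilde K^M_n=K^M_n\otimes\Q$. The Siegel units $g_a\in\tilde K^M_1(k_\infty)$, which underlie Kato's Euler system \cite{Kat}, are indexed by the non-zero $a\in\Q^2/\Z^2$. They satisfy

\medskip
(D) the distribution relations $g_a=\prod_{tb=a}g_b$ for $0\ne t\in\Z$; see \cite{KL};

(M) the Manin relations $\{g_a,g_b\}+\{g_b,g_c\}+\{g_c,g_a\}=0$ in $\tilde K^M_2(k_\infty)$ for $a+b+c=0$.
\medskip

\noindent The relations (M) go back to Brunault \cite{Bru} and Goncharov \cite{Gon}, and are proved at all levels in \cite{Bru2,BPPS}. From (D) and (M), Busuioc, Park, Patashnick and Stevens \cite{BPPS} obtain for each $n$ a $\GL_n(\Q)$ modular symbol in the sense of Ash and Rudolph \cite{AR}, valued in distributions whose values are the symbols $\{g_{a_1},\dots,g_{a_n}\}$.

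Several authors have bounded the torsion lost in (M). Brunault \cite[Theorem 4.1]{Bru2} proves (M) at level $N$ after inverting $6N$. Sharifi and Venkatesh \cite{SV} construct a related cocycle with $30N$ inverted. The closest work is that of Xu \cite[Section 3.1]{Xu}, who refines \cite{BPPS} to integral coefficients and an integral base. For the units $g_a^{12N^2}$, he proves that the left side of (M) is killed by $2N^3d_N$, where $d_N=\gcd\{t^2-1:t\equiv1\bmod N\}$. We replace these bounds by an identity.

In the other direction, Kubert showed that (D) generates all multiplicative relations among Siegel units modulo torsion \cite{KL}. We extend this from $K_1^M$ to the whole Milnor ring.

\subsection{Statement of theorems}

Write $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. For row vectors $a,b$ put $\pair ab=a_1b_2-a_2b_1$ and $z(a)=a_1\tau+a_2$.

\begin{definition}\label{def:units}
For $a\in\R^2-\Z^2$ the Siegel function, normalized as in \cite{KL}, is
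$$
\fg_a(\tau)=e\bigl(a_1z(a)/2\bigr)\,\Theta(z(a),\tau),\qquad
\Theta(z,\tau)=2iq^{\frac1{12}}\sin(\pi z)\prod_{m\ge1}(1-q^me(z))(1-q^me(-z)).
$$
For $N\ge3$ and $a,b\in A(N)$ we put $u_a=\fg_a^{12N}$ if $a\neq0$, $u_0=1$, and $e_N(a,b)=e(N\pair ab)$.
\end{definition}

Thus $e_N$ is the Weil pairing, and $g_a$ is the class of $\fg_a$ modulo torsion. Let $\cY(N)$ be the moduli scheme of elliptic curves with full level $N$ structure over $\Z[1/N]$. Its function field $F_N$ consists of the modular functions of level $N$ with Fourier coefficients in $\Q(\zeta_N)$. The $u_a$ are units on $\cY(N)$, and $u_{-a}=u_a$; see \cite[Chapter 2]{KL}.

\begin{theorem}\label{thm:exact}
Let $N\ge3$, and let $a,b,c\in A(N)$ be non-zero with $a+b+c=0$. Then
\begin{equation}\label{eq:exact}
\left\{\frac{u_a}{u_c},\frac{u_b}{u_c}\right\}=\bigl\{e_N(a,b)^3,\ u_au_bu_c\bigr\}
\end{equation}
in $K_2^M(F_N)$, and also in the motivic cohomology group $H^2(\cY(N),\Z(2))$.
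\end{theorem}

The left side equals $\{u_a,u_b\}+\{u_b,u_c\}+\{u_c,u_a\}+\{-1,u_c\}$. So, apart from a term killed by $2$, the only obstruction to an integral Manin relation is the Weil pairing.

\begin{corollary}\label{cor:symbol}
Let $N\ge 3$ and $N^*=\operatorname{lcm}(2,N)$. For every $n\ge1$ there is a unique $\GL_n(\Z)$-equivariant homomorphism from the integral Steinberg module of $\Q^n$ to the group of maps
$$\Hom(\Z^n,A(N))\longrightarrow H^n(\cY(N),\Z(n))$$
which sends the symbol of each basis $v_1,\dots,v_n$ of $\Z^n$ to $x\mapsto N^*\{u_{x(v_1)},\dots,u_{x(v_n)}\}$.

For $n=2$, any multiplier that can replace $N^*$ is divisible by the order of $(-1)^N\zeta_N^{36}$. In particular $N^*$ is optimal when $n=2$ and $N$ is prime to $6$.
\end{corollary}

In this normalization, the multiplier of the corresponding symbol in \cite{Xu} is $2d_NN^{n+3}$.

\begin{definition}\label{def:alg}
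For $d\in\{1,2\}$, let $\cU^{(d)}$ be the $\Q$-vector space with generators $[a]$, $a\in\Q^d/\Z^d$, and relations
$$[0]=0,\qquad [a]=\sum_{tb=a}[b]\quad(a\ne0,\ 0\ne t\in\Z).$$
Let $\cA^{(d)}$ be the exterior algebra of $\cU^{(d)}$ modulo the ideal generated by the elements $[a][b]+[b][c]+[c][a]$ with $a+b+c=0$.
\end{definition}

\begin{theorem}\label{thm:pres}
The homomorphism of graded rings
$$\cA^{(2)}\longrightarrow\tilde K^M_*(k_\infty),\qquad[a]\longmapsto g_a\quad(a\neq 0),$$
is injective. That is, every relation among Steinberg products of Siegel units follows from {\rm(D)} and {\rm(M)}. Moreover $\cA^{(2)}_n=0$ for $n\ge3$.
\end{theorem}

In degree two, this says that the Beilinson-Kato modular symbol is universal. Its domain is a module $\cP(\Q^2)$ defined in Section \ref{sec:test}. By Theorem \ref{thm:pres} and Proposition \ref{prop:xi}, every $\GL_2(\Q)$-invariant linear map on that module factors uniquely through the span of the Beilinson-Kato elements. In degrees $n\geq3$, the theorem says that (D) and (M) alone force the symbols to be torsion. Theorem \ref{thm:pres} is a statement modulo torsion; we do not determine all integral relations.

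To prove Theorem \ref{thm:exact}, we let $a,b,c$ vary in $\R^2$ and show that the regulator of the Manin relation is a congruence character. Such a character is determined by its values at the cusps. The idea of varying torsion points continuously in a regulator integral is taken from Brunault and Zudilin \cite{BrZ}. The differential forms we use are the first terms of the elliptic polylogarithm \cite{BL,BrL}, and the identity between them is a Manin relation for Eisenstein-Kronecker series, as in \cite{Pas}.

To prove Theorem \ref{thm:pres}, we relate $\cA_n^{(d)}$ to the homology of $\GL_n(\Q)$ with coefficients in test functions. We study the latter through the rank filtration familiar from the theta correspondence \cite{Min,FSX}. The relations are then separated by tame symbols and by Beilinson's theorem \cite{Bei,SS}.

Section \ref{sec:back} collects background. Section \ref{sec:int} proves Theorem \ref{thm:exact} and Corollary \ref{cor:symbol}. Section \ref{sec:univ}, which is independent of Section \ref{sec:int}, proves Theorem \ref{thm:pres}.

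\subsection{Remark on the Siegel distribution at the origin}

One point in \cite{BPPS} needs adjusting. There one sets $g_0=1$, and the resulting distribution is said to be $\Q^\times$-invariant on all test functions. However, $\prod_{0\ne a\in A(m)}g_a$ is a modular unit of level one, hence a constant, and its leading coefficient shows that it equals $m$. So the characteristic functions of $\Z^2$ and $\frac12\Z^2$ have values $1$ and $2$. The discrepancy persists in degree two, since $\{2,g_{(0,1/2)}\}$ has a tame symbol of infinite order at $\infty$.

This does not affect the proof of (M) in \cite{BPPS}. Proposition \ref{prop:xi} gives the corrected statement: the symbol is $\GL_n(\Z)$-invariant on all test functions, and $\GL_n(\Q)$-invariant on the submodule $\cP(\Q^n)$.

\section{Background and notation}\label{sec:back}

\subsection{Test functions and the Steinberg module}\label{sec:test}

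Let $\A$ be the ring of finite adeles. Write $\cS(Y)$ for the complex-valued locally constant functions of compact support on a totally disconnected space $Y$. Fix $d\in\{1,2\}$ and a $\Q$-vector space $V$ of dimension $n$, and set
$$G=\GL(V),\qquad\bG=\GL(V\otimes\A),\qquad X(V)=\Hom_\Q(V,\A^d),\qquad S(V)=\cS(X(V)).$$
The group $\bG$ acts by $(g\phi)(x)=\phi(x\circ g)$, and this commutes with the action of $\GL_d(\A)$.

For a non-zero subspace $W\subset V$, let $S_W$ be the kernel of the restriction map $S(V)\to S(V/W)$. Enumerate the primes, and consider the functions vanishing wherever $x|_W$ is zero at the first $i$ primes. By compactness these subspaces exhaust $S_W$. The graded pieces of this filtration have the form
\begin{equation}\label{eq:filt}
\cS\bigl(\{x\in\Hom(V,\Q_p^d):x|_W\ne0\}\bigr)\otimes M^p,
\end{equation}
where $M^p$ is a smooth module for the stabilizer of $W$ at the primes other than $p$.

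The Steinberg module $\St(V)$ has generators $[v_1,\dots,v_n]$ with $v_i\in V-0$. The defining relations say that the symbol is alternating, is unchanged by rescaling, vanishes on dependent vectors, and satisfies
\begin{equation}\label{eq:cocycle}
\sum_{i=0}^n(-1)^i[v_0,\dots,\hat v_i,\dots,v_n]=0;
\end{equation}
see \cite{LSz,AR}. Except in Corollary \ref{cor:symbol} we take complex coefficients. We embed $\St(V)$ in the vector space on complete flags by sending a basis to the signed sum of its $n!$ flags. Keeping the flags that begin with a line $\ell$ defines $\res_\ell:\St(V)\to\St(V/\ell)$. Put
$$
\cP(W,V)=\ker\Bigl(\St(W)\otimes S(V)\to\bigoplus_{\ell\subset W}\St(W/\ell)\otimes S(V/\ell)\Bigr),\qquad\cP(V)=\cP(V,V).
$$
The condition is that the coefficient of each flag beginning with $\ell$ lies in $S_\ell$. In particular $\cP(\ell,V)=S_\ell$. With $W$ running over planes, we have exact sequences of $G$-modules
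\begin{align}
&0\to\cP(V)\to\bigoplus_\ell S_\ell\to S_V\to0&&(n=2),\label{eq:res2}\\
&0\to\cP(V)\to\bigoplus_W\cP(W,V)\to\bigoplus_\ell S_\ell\to S_V\to0&&(n=3).\label{eq:res3}
\end{align}
Exactness on the left is the description of $\St(V)$ as the top cycles of the Tits building. For the rest, cut supports into small compact open sets. This shows that the last map is onto, and that its kernel is spanned by the elements $((\ell)-(\ell'))\otimes\phi$ with $\phi\in S_\ell\cap S_{\ell'}$. Such an element comes from the plane $\ell+\ell'$. Both sequences are subcomplexes of the tensor product of $S(V)$ with the standard exact sequence
\begin{equation}\label{eq:lusztig}
0\to\St(V)\to\cdots\to\bigoplus_\ell\C\to\C\to0.
\end{equation}

\subsection{Milnor $K_2$ and the regulator}

Let $C$ be a smooth projective geometrically connected curve over a number field $k\subset\C$. Fix a rational point and a uniformizer there. If $f,f'$ have orders $m,m'$ and leading coefficients $s,s'$, the tame symbol of $\{f,f'\}$ is $(-1)^{mm'}s^{m'}/s'^{\,m}$. The specialization $\{f,f'\}\mapsto\{s,s'\}$ is a retraction $K_2^M(k(C))\to K_2^M(k)$.

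The regulator is a homomorphism
$$\reg:K_2^M(\C(C))\to\varinjlim_U\Hom(H_1(U(\C),\Z),\C/\Z),$$
where $U$ runs over the non-empty Zariski open subsets; see \cite{Del}. Its value on a small loop is, up to sign, $\frac1{2\pi i}\log$ of the tame symbol. Suppose $f=e(L)$ and $f'=e(L')$ are units on $\Gamma(N)\backslash\fH$, with $N\ge3$. Then
\begin{equation}\label{eq:reg}
\reg\{f,f'\}(\g)=\int_\tau^{\g\tau}L\,dL'-\bigl(L(\g\tau)-L(\tau)\bigr)L'(\tau)\pmod\Z,\qquad\g\in\Gamma(N).
\end{equation}

\begin{lemma}\label{lem:detect}
A torsion element of $K_2^M(k(C))$ with trivial regulator comes from $K_2^M(k)$.
\end{lemma}

\begin{proof}
For fields $F$ of characteristic zero, the work of Merkurjev and Suslin gives a natural surjection $H^1(F,\Q/\Z(2))\to K_2^M(F)_{\rm tors}$. It is the Bockstein map in motivic cohomology; see \cite[Chapter VI]{Wei}. When $F$ contains all roots of unity it is, up to sign, the map $\mu_\infty\otimes F^\times\to K^M_2(F)$, $\zeta\otimes f\mapsto\{\zeta,f\}$.

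Lift our element to a class $\alpha$, and write the restriction of $\alpha$ to $\C(C)$ as $\zeta\otimes f$, with $\zeta$ of order $m$. Since $\reg\{\zeta,f\}=0$, all winding numbers of $f$ are divisible by $m$. Hence $f$ is an $m$th power and $\zeta\otimes f=0$. The map $\mu_\infty\otimes\bar k(C)^\times\to\mu_\infty\otimes\C(C)^\times$ is injective, so inflation-restriction shows that $\alpha$ comes from $H^1(k,\Q/\Z(2))$.
\end{proof}

\subsection{Smooth representations and the homology of $\GL_n(\Q)$}\label{sec:smooth}

For $\bG$ and $G_p=\GL(V\otimes\Q_p)$, homology means the derived functors of coinvariants on smooth complex representations. For $G$ it means discrete group homology. Put $\nu=|\det|^{-1}$.

The cuspidal support of an irreducible smooth representation of $G_p$ consists of twists of unitary supercuspidal representations by real powers $\nu^s$. We call the largest $|s|$ that occurs its \emph{width}.

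\begin{lemma}\label{lem:local}
Let $n\geq2$ and $k\in\Z$. Let $Y_r\subset\Hom(V,\Q_p^d)$ be the set of maps whose $\Q_p$-linear extension has rank $r<n$, and let $\pi$ be an irreducible smooth representation of $G_p$. Then $H_*(G_p,\pi\otimes\nu^k\otimes\cS(Y_r))=0$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\pi$ has width less than $|k+r/2|$;
\item[\rm(b)] $\pi$ is a unitary character, $k=0$ and $r>0$;
\item[\rm(c)] $\pi$ has width less than $1/2$ and $k=r=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fiber $Y_r$ over the Grassmannian of kernels. Let $P$ be the stabilizer of one kernel $Z$, with Levi factor $L=\GL(Z)\times\GL_r$. Then $\cS(Y_r)$ is the normalized induction of a representation $\sigma$ of $L$ on which $\GL(Z)$ acts by $\delta_P^{-1/2}=\nu^{r/2}$. The normalized Jacquet functor $J_P$ is exact and preserves projectives. By Frobenius reciprocity, our groups are therefore $H_*(L,J_P\pi\otimes\nu^k\otimes\sigma)$.

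Consider the central element $(p,1)$ of $L$. Its generalized eigenvalues on this module have absolute values $p^{(n-r)(s+k+r/2)}$, where $|s|$ is at most the width of $\pi$. In case (b) we have $s=r/2$. So in cases (a) and (b) no eigenvalue is $1$, and the homology vanishes. In case (c) the Bernstein center separates $\pi$ from the trivial representation, whose width is $(n-1)/2$.
\end{proof}

Suppose all irreducible $G_p$-subquotients of an admissible representation $\Sigma$ of $\bG$ satisfy one of these hypotheses. Then $H_*(\bG,\Sigma\otimes(\nu^k\otimes\cS(Y_r))\otimes M^p)=0$ for every smooth $M^p$. Indeed $\Sigma$ is a union of $G_p$-modules of finite length, and we may take $G_p$-homology first.

Put $\cH_j=H_j(G,\cS(\bG))$. This admissible representation of $\bG$ is the homology of the tower of locally symmetric spaces. Resolve a smooth module $M$ by sums of modules $\C[\bG/K]$ with $K$ compact open. This gives a spectral sequence
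\begin{equation}\label{eq:ss}
E^2_{ij}=H_i(\bG,\cH_j\otimes M)\Longrightarrow H_{i+j}(G,M).
\end{equation}
We call the elements in the image of $E^2_{0j}$ \emph{edge classes}. Choose a basis of $V$, and let $\Gamma$ run over the principal congruence subgroups of $\GL_n(\Z)$. Since $\bG=G\cdot\GL_n(\hZ)$, the edge classes are the sums of images of elements $h\otimes m\in H_j(\Gamma,\C)\otimes M^\Gamma$.

Let $\cH^!$ be the image of the connecting map $\cH_{n-1}\to(\St(V)\otimes\cS(\bG))_G$ of \eqref{eq:lusztig}. By Borel-Serre, this is the map from homology to homology relative to the boundary. So $\cH^!$ is interior homology. We use the following standard facts for $n=2,3$; see \cite{Har,LS} for (H2) and (H3), and \cite{JS} for (H4).
\begin{itemize}
\item[(H1)] $\cH_0$ is a sum of characters of finite order. If $n=3$ then $\cH_1=0$, because subgroups of finite index in $\SL_3(\Z)$ have finite abelianization.
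\item[(H2)] $\cH^!$ is a direct sum of finite parts of unitary cuspidal representations. For $n=2$ it is $\bigoplus_{\pi\in\Pi}\pi$. Here $\Pi$ is the set of representations attached to newforms of weight two, with central characters of finite order. It is stable under duality.
\item[(H3)] For $n=2$, every irreducible $G_p$-subquotient of every $\cH_j$ has width at most $1/2$. Indeed, it is unitary or is a constituent of the representation induced from $\chi_1\nu^{1/2}\otimes\chi_2\nu^{-1/2}$, with $\chi_i$ of finite order.
\item[(H4)] An unramified local component of a unitary cuspidal representation has width less than $1/2$.
\end{itemize}

\section{The integral modular symbol}\label{sec:int}

In this section a sum $\sum$ without indices runs over the three cyclic permutations of $(a,b,c)$.

\subsection{Siegel functions and Kronecker's function}

Let $\SL_2(\Z)$ act on $(\R^2-\Z^2)\times\fH$ by $\g(a,\tau)=(a\g^{-1},\g\tau)$. By \cite[Chapter 2]{KL},
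\begin{equation}\label{eq:transf}
\fg_a(\g\tau)=\epsilon(\g)\fg_{a\g}(\tau),\qquad\fg_{-a}=-\fg_a,\qquad\fg_{a+m}=\pm e\bigl(\tfrac12\pair am\bigr)\fg_a\quad(m\in\Z^2).
\end{equation}
Here $\epsilon$ is a character of order $12$, and the sign depends only on $m$. For $a\in\frac1N\Z^2$, the function $\fg_a$ is invariant under $\Gamma(12N^2)$. Define functions $E_k(a,\tau)$ by
$$
K(a;w)=e^{a_1w}\,\frac{\Theta'(0)\,\Theta(z(a)+w/2\pi i)}{2\pi i\,\Theta(z(a))\,\Theta(w/2\pi i)}=\frac1w+\sum_{k\ge0}E_{k+1}(a)\frac{w^k}{k!}.
$$
We recall the classical properties of Kronecker's function; see for example \cite{BrL}. Each $E_k$ is $\Z^2$-periodic in $a$, has parity $(-1)^k$, and has weight $k$ for the action above. Near $a=0$, the difference $E_{k+1}-a_1^k/(2\pi i\,z(a))$ is smooth. Finally,
\begin{gather}
\partial_\tau K=\partial_{a_2}\partial_wK,\qquad(\partial_{a_1}-\tau\partial_{a_2})K=wK,\label{eq:heat}\\
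K(x;w)K(y;w')=K(x-y;w)K(y;w+w')+K(y-x;w')K(x;w+w').\label{eq:fay}
\end{gather}
Write $z(da)=\tau\,da_1+da_2$, and introduce the $1$-forms
$$
\kappa_a=\tfrac12\pair a{da},\qquad\psi_a=E_1z(da)+E_2\,d\tau,\qquad\Psi_a=(1,-\tau)\cdot\bigl(E_2z(da)+E_3\,d\tau\bigr).
$$
The last takes values in row vectors. The forms $\psi_a$ and $\Psi_a$ are periodic, $\kappa_a$ and $\psi_a$ are $\SL_2(\Z)$-invariant, and $\g^*\Psi_a=\Psi_a\g^{-1}$. Let $l_a=\frac1{2\pi i}\log\fg_a$, a function with values in $\C/\Z$.

\begin{lemma}\label{lem:Q}
We have $dl_a=\psi_a-\kappa_a$. There is a smooth function $Q_a$ on $(\R^2-\Z^2)\times\fH$ with values in $\C^2/\Z^2$ such that
$$dQ_a=\Psi_a-a\psi_a+\tfrac23a\kappa_a,\qquad\g^*Q_a=Q_a\g^{-1}.$$
Along a small loop around $m\in\Z^2$ on which $l_a$ increases by $1$, the function $Q_a$ increases by $-m$.
\end{lemma}

\begin{proof}
At fixed $\tau$, the first formula follows from $E_1=a_1+\Theta'/(2\pi i\Theta)$. Its $d\tau$ component, $\partial_\tau l_a=E_2$, follows from the heat equation $\vartheta''=4\pi i\,\partial_\tau\vartheta$ for $\vartheta=\eta\Theta$, together with $\vartheta'(0)=2\pi i\eta^3$. In particular $d\psi_a=da_1\wedge da_2$.

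By \eqref{eq:heat} we have $\partial_\tau E_2=\partial_{a_2}E_3$ and, for $k\geq 1$,
$$dE_{k+1}=\partial_{a_2}E_{k+1}\,z(da)+kE_k\,da_1+\partial_\tau E_{k+1}\,d\tau.$$
Hence $d(E_2z(da)+E_3d\tau)=da_1\wedge\psi_a$, and so $d\Psi_a=da\wedge\psi_a$. Also $d(a\kappa_a)=\frac32a\,da_1\wedge da_2$. Thus the proposed form $dQ_a$ is closed. Its periods are as stated, because $\Psi_a$ is bounded near lattice points.

Near $a=0$ this form is bounded and its $d\tau$ component tends to $0$. We may therefore normalize $Q_a$ to tend to $0$ as $a\to0$, for all $\tau$. The equivariance of $dQ_a$ then gives that of $Q_a$.
\end{proof}

Let $\cX$ be the manifold of all $(a,b,c,\tau)$ with $a,b,c\in\R^2-\Z^2$, $a+b+c=0$ and $\tau\in\fH$. Put $v_a=(b-c)/2$, define $v_b,v_c$ cyclically, and put $\Delta=\pair ab=\pair a{v_a}$. The function $\Delta$ is cyclically invariant.

\begin{lemma}\label{lem:forms}
On $\cX$ we have
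\begin{gather}
\sum\psi_a\wedge\psi_b+\sum\pair{\Psi_a}{dv_a}=0,\label{eq:key}\\
\kappa_b-\kappa_c+\pair a{dv_a}=\tfrac12d\Delta.\label{eq:kappa}
\end{gather}
\end{lemma}

\begin{proof}
Take $x=-a$ and $y=b$ in \eqref{eq:fay}. The homogeneous terms of degrees $0$ and $1$ in $(w,w')$ give
\begin{gather*}
\sum E_1(a)E_1(b)+\sum E_2(a)=0,\\
E_2(a)\bigl(E_1(b)+E_1(c)\bigr)-E_2(b)E_1(c)-E_2(c)E_1(b)+E_3(a)-\tfrac12E_3(b)-\tfrac12E_3(c)=0.
\end{gather*}
Since $\pair{(1,-\tau)}{dv_a}=z(dv_a)$, the left side of \eqref{eq:key} is a $2$-form in $z(da),z(db),d\tau$. The two expressions above are its coefficients of $z(da)\wedge z(db)$ and $d\tau\wedge z(db)$. What remains is a cyclically invariant multiple of $d\tau\wedge z(da)$, hence zero. For \eqref{eq:kappa}, substitute $b=v_a-a/2$ and $c=-v_a-a/2$.
\end{proof}

\subsection{The regulator of the Manin relation}

\begin{proposition}\label{prop:cong}
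For $a,b,c$ as in Theorem \ref{thm:exact}, the character $r=\reg\sum\{u_a,u_b\}$ of $\Gamma(N)$ is trivial on a congruence subgroup.
\end{proposition}

\begin{proof}
We call a function or form on $\cX$ \emph{polynomial} if it is pulled back from a polynomial one, with complex coefficients, in the variables $(a,b)\in\R^4$.

\medskip\noindent\emph{Step 1: a closed form.}
On the universal cover $\tilde\cX$, choose branches of $l_a,l_b,l_c,Q_a,Q_b,Q_c$. Put
$$\Omega_0=\sum l_a\,dl_b+\sum\pair{Q_a}{dv_a}+\tfrac12\sum l_a\,d\Delta.$$
By Lemma \ref{lem:Q}, modulo $\SL_2(\Z)$-invariant polynomial forms we have
$$d\Omega_0\equiv\sum\psi_a\wedge\psi_b+\sum\pair{\Psi_a}{dv_a}+\sum\psi_a\wedge\bigl(\kappa_c-\kappa_b-\pair a{dv_a}+\tfrac12d\Delta\bigr).$$
The right side is zero by Lemma \ref{lem:forms}. The radial homotopy on $\R^4$ then gives an invariant polynomial $1$-form $\Omega_1$ with $d\Omega_1=d\Omega_0$. Choose a function $\Lambda$ on $\tilde\cX$ with $d\Lambda=\Omega_0-\Omega_1$. Note that $d\Lambda=\sum l_a\,dl_b$ when $a,b,c$ are held fixed.

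\medskip\noindent\emph{Step 2: the action of $\SL_2(\Z)$.}
Let $\cG$ be the group of lifts to $\tilde\cX$ of elements of $\SL_2(\Z)$. It is an extension of $\SL_2(\Z)$ by $\pi_1(\cX)$. If $\delta\in\cG$ lies over $\g$, then
$$\delta^*l_a=l_a+k_a,\qquad\delta^*Q_a=(Q_a+m_a)\g^{-1},\qquad k_a\in\tfrac1{12}\Z,\quad m_a\in\Z^2,$$
and similarly for $b$ and $c$. Comparing differentials gives
\begin{equation}\label{eq:mono}
\delta^*\Lambda=\Lambda+\sum k_al_b+\sum\pair{m_a}{v_a}+\tfrac12\Delta\sum k_a+\chi(\delta)
\end{equation}
for a constant $\chi(\delta)$. Applying this twice, we see that $\chi$ is additive up to terms $k_ak_b'$. So it is a homomorphism $\cG\to\C/\frac1{144}\Z$.

The group $\pi_1(\cX)$ is normally generated by small loops around the loci where one of $a,b,c$ lies in $\Z^2$. By symmetry, consider a loop around $a=m$, with $k_a=1$ and $m_a=-m$. As the loop shrinks, the integral of $l_c\,dl_a$ tends to $l_c$. The other terms of $d\Lambda$ contribute zero in the limit, since $l_a$ and $Q_a$ grow at most logarithmically. On the locus $a=m$ we have $\pair m{v_a}=\Delta$, so \eqref{eq:mono} becomes
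$$l_c=l_b-\tfrac12\Delta+\chi(\delta).$$
But there $c=-b-m$, and \eqref{eq:transf} gives $l_c\equiv l_b-\frac12\Delta$ modulo $\frac12\Z$. Hence $\chi$ factors through $\SL_2(\Z)$.

\medskip\noindent\emph{Step 3: translations.}
Let $t$ be translation by a triple $(t_a,t_b,t_c)$ in $\Z^2$ with sum zero, lifted to $\tilde\cX$. By \eqref{eq:transf} and Lemma \ref{lem:Q},
$$t^*l_a=l_a+\lambda_a,\quad\lambda_a\in\tfrac12\pair a{t_a}+\tfrac12\Z,\qquad t^*Q_a=Q_a-t_al_a+(\text{polynomial}).$$
Modulo polynomial forms we therefore have
$$d\Bigl(t^*\Lambda-\Lambda-\sum\lambda_al_b\Bigr)\equiv\sum l_a\Bigl(d\lambda_b-d\lambda_c-\pair{t_a}{dv_a}+\tfrac12d(t^*\Delta-\Delta)\Bigr).$$
Since $t^*\kappa_b-\kappa_b=-d\lambda_b$, each bracket on the right vanishes: apply $t^*-1$ to \eqref{eq:kappa}. A closed polynomial form has a polynomial primitive, so
\begin{equation}\label{eq:transl}
t^*\Lambda=\Lambda+\sum\lambda_al_b+(\text{polynomial}).
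\end{equation}

\medskip\noindent\emph{Step 4: restriction to torsion points.}
Divide $\C^3\times\C$ by the equivalence relation
$$(L_a,L_b,L_c;w)\sim\Bigl(L_a+j_a,L_b+j_b,L_c+j_c;\ w+\sum j_aL_b+j\Bigr),\qquad j_a,j_b,j_c,j\in\Z.$$
The quotient is a $\C/\Z$-torsor over $(\C^\times)^3$. For $x=(a,b,c,\tau)\in\cX$ with $a,b\in\frac1N\Z^2$, define a point of this torsor by
$$\sigma(x)=(12Nl_a,\,12Nl_b,\,12Nl_c;\ 144N^2\Lambda).$$
It lies over $(u_a,u_b,u_c)(\tau)$. At such $x$ we have $2Nv_a\in\Z^2$ and $N^2\Delta\in\Z$. So Step 2 shows that $\sigma(x)$ is independent of the lift of $x$ to $\tilde\cX$, and that
$$\sigma(\g x)=\sigma(x)+\chi'(\g)$$
for the character $\chi'=144N^2\chi:\SL_2(\Z)\to\C/\Z$. Also $12N\lambda_a\in\Z$ at such $x$. So \eqref{eq:transl} shows that, for each fixed $t$, the difference $\sigma(x+t)-\sigma(x)$ is a polynomial in $(a,b)$ modulo $\Z$. Summing this along the four coordinate directions of the lattice of translations, we find that for fixed $x$ it is a polynomial in $t\in\Z^4$ modulo $\Z$.

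Now lift our three torsion points to vectors with sum zero. For $\g\in\Gamma(N)$, Step 1 and \eqref{eq:reg} give
\begin{align*}
r(\g)&=\sigma(a,b,c,\g\tau)-\sigma(a,b,c,\tau)\\
&=\chi'(\g)+\sigma(a\g,b\g,c\g,\tau)-\sigma(a,b,c,\tau)=\chi'(\g)+P(\g),
\end{align*}
where $P$ is a complex polynomial in the entries of $\g$. Like every character of $\SL_2(\Z)$, the character $\chi'$ is trivial on $\Gamma(12)$. By (M), $r$ has finite order. Thus $P$ takes rational values on $\Gamma(N)$. Applying a $\Q$-linear projection $\C\to\Q$ to its coefficients, we may assume that they are rational. Then $P(\g)\equiv P(1)\equiv0\pmod\Z$ on a congruence subgroup.
\end{proof}

\subsection{The proof of the integral relation}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $D\in K_2^M(F_N)$ be the left side of \eqref{eq:exact} minus the right side. It is torsion by \cite[Theorem 4.1]{Bru2}.

\medskip\noindent\emph{Tame symbols.}
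Put $\zeta=e(1/N)$. Write $a=A/N$ with $0\le A_1<N$, and likewise $b=B/N$ and $c=C/N$. With respect to $q^{1/N}$, the order and leading coefficient of $u_a$ are
$$
o_a=6A_1^2-6NA_1+N^2\quad\text{and}\quad\zeta^{6A_1A_2}s_a,\qquad
s_a=\begin{cases}(1-\zeta^{A_2})^{12N}&\text{if }A_1=0,\\1&\text{otherwise.}\end{cases}
$$
The differences of the orders are even, so no sign enters the tame symbol of the left side at $\infty$. The factors $s_a^{o_b-o_c}$ are trivial, because $A_1=0$ implies $o_b=o_c$. Put $j=\pair AB$, which is cyclically invariant modulo $N$. The tame symbol is thus the power of $\zeta$ with exponent
$$36\sum(A_1A_2B_1^2-B_1B_2A_1^2)\equiv-36j\sum A_1B_1\equiv18j\sum A_1^2\equiv3j\sum o_a\pmod N.$$
This is also the tame symbol of the right side. Since $u_a\circ\g=u_{a\g}$ and $e_N(a\g,b\g)=e_N(a,b)$ for $\g\in\SL_2(\Z)$, the element $D$ has trivial tame symbol at every cusp.

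\medskip\noindent\emph{The regulator.}
A symbol $\{\zeta',u_a\}$ with $\zeta'^{2N}=1$ vanishes at level $12N^2$, where $u_a$ is a $12N$th power. So by Proposition \ref{prop:cong}, $\reg D$ is trivial on some $\Gamma(N')\subset\Gamma(N)$. By the previous paragraph it is trivial on all conjugates of $\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)$. These conjugates and $\Gamma(N')$ generate $\Gamma(N)$, by the theorem of Fricke and Wohlfahrt \cite{Woh}. Hence $\reg D=0$, and Lemma \ref{lem:detect} shows that $D$ comes from $K_2^M(\Q(\zeta))$.

\medskip\noindent\emph{The constant.}
It remains to show that $D$ specializes to zero at $\infty$. We have $\{\zeta^6,\zeta\}=0$, and $\{\zeta,s_a\}=0$ because $s_a$ is an $N$th power. So the specialization is $\{s_a/s_c,s_b/s_c\}$. If at most one of $A_1,B_1,C_1$ vanishes, this is either $0$ or $\{s_c,s_c\}=\{-1,s_c\}=0$. Otherwise all three vanish. In that case $s_a/s_c$ and $s_b/s_c$ are the $12N$th powers of
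$$\frac{1-\zeta^{A_2}}{1-\zeta^{-C_2}}\qquad\text{and}\qquad\frac{\zeta^{A_2}(1-\zeta^{B_2})}{1-\zeta^{-C_2}}.$$
These numbers have sum $1$, so the symbol is zero. Thus $D=0$.

Finally, $H^2(\cY(N),\Z(2))\to K_2^M(F_N)$ is injective by localization \cite{Gei}. Indeed, the contributions to its kernel from points of codimension one and two are the groups $H^0(-,\Z(1))$ and $H^{-2}(-,\Z(0))$ of fields, which vanish.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:symbol}]
As in \cite{Xu}, we use Bykovskii's presentation \cite{Byk}. Its generators are the symbols of bases of $\Z^n$. Its relations are antisymmetry, invariance under sign changes, and
$$[v_1,v_2,\dots]=[v_1+v_2,v_2,\dots]+[v_1,v_1+v_2,\dots].$$
So it suffices to see that $N^*\sum\{u_a,u_b\}=0$ whenever $a+b+c=0$. If the three points are non-zero, this follows from Theorem \ref{thm:exact}. Otherwise the sum has the form $\{u,u\}$, which is killed by $2$. Uniqueness and equivariance are clear on generators.

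For the last assertion take $A=(1,0)$ and $B=(0,1)$. By the computation above, $\sum\{u_a,u_b\}$ then has tame symbol $(-1)^N\zeta^{36}$ at $\infty$.
\end{proof}

\section{The universal modular symbol}\label{sec:univ}

From now on we extend scalars from $\Q$ to $\C$, which does not affect Theorem \ref{thm:pres}. We drop the superscript $(d)$ when it is understood.

\subsection{The constants}

For $m\ge1$ put $\lg m=\sum_{ma=0}[a]\in\cU$. The distribution relations give $\lg(mm')=\lg m+\lg m'$. So $\lg$ extends to a homomorphism on $\Q^\times$ with $\lg(-1)=0$. For $d=2$, the element $\lg t$ maps to the constant $t$.

\begin{lemma}\label{lem:const}
For $s,t\in\Q^\times$ we have $\lg s\cdot\lg t=0$ in $\cA_2$.
\end{lemma}

\begin{proof}
For coprime positive integers $m,m'$, put $D(m',m)=\sum_{ma=0}[a][m'a]$. This depends only on $\pm m'$ modulo $m$. Sum the Manin relation $[a][b]=[a][a+b]-[b][a+b]$ over $ma=m'b=0$. The distribution relations give
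$$\lg m\cdot\lg m'=D(m',m)-D(m,m').$$
For $m''=m+m'$ it follows that $\lg m\lg m'+\lg m'\lg m''+\lg m''\lg m=0$. Hence $\lg t\cdot\lg(1-t)=0$ for all $t\in\Q-\{0,1\}$. The pairing therefore factors through $K_2^M(\Q)$, which is torsion by Tate's computation.
\end{proof}

Define a linear map $\mu:\cS(\A^d)\to\cU$ as follows. For $a\in\Q^d$ and $m\geq1$, set
$$\mu(1_{a+m\hZ^d})=[a/m]\quad\text{if }a\notin m\Z^d,\qquad\mu(1_{m\hZ^d})=-\lg m.$$
These values are compatible with subdivision of cosets, and
\begin{equation}\label{eq:scale}
\mu(\phi(t\,\cdot))=\mu(\phi)+\phi(0)\lg t\qquad(t\in\Q^\times).
\end{equation}
The map $\mu$ identifies $\cS(\A^d-0)_{\Q^\times}$ with $\cU$; the inverse is $[a]\mapsto1_{a+\hZ^d}$.

\subsection{The construction and the cocycle relation}

A basis $v=(v_1,\dots,v_n)$ of $V$ identifies $S(V)$ with $\cS(\A^d)^{\otimes n}$ through the coordinates $x(v_i)$. Put $\mu_v(\phi_1\otimes\dots\otimes\phi_n)=\mu(\phi_1)\cdots\mu(\phi_n)\in\cA_n$. Put $\mu_v=0$ if the $v_i$ are dependent.

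\begin{proposition}\label{prop:xi}
Let $L$ be a lattice in $V$. There is a unique linear map
$$\xi_L:\St(V)\otimes S(V)\to\cA_n$$
with $\xi_L([v]\otimes\phi)=\mu_v(\phi)$ whenever all $v_i$ are primitive in $L$. It is $\GL(L)$-invariant. Its restriction to $\cP(V)$ is independent of $L$ and induces a surjection $\cP(V)_G\to\cA_n$, which is bijective for $n\le2$.
\end{proposition}

\begin{proof}
Let $v_0,\dots,v_n$ be non-zero vectors spanning $V$. First suppose that their linear relation is $v_0+\dots+v_k=0$. We check \eqref{eq:cocycle} for the maps $\mu_v$, following the induction of \cite{BPPS}. It suffices to test on cosets of $m\Hom(\sum\Z v_i,\hZ^d)$. Put $\alpha(a)=\mu(1_{a+m\hZ^d})$. We must show that
$$\sum_{i=0}^k(-1)^i\alpha(a_0)\cdots\widehat{\alpha(a_i)}\cdots\alpha(a_k)=0\qquad\text{if }a_0+\dots+a_k=0.$$
The left side equals $\prod_{i\ge1}(\alpha(a_i)-\alpha(a_0))$. It vanishes for $k=1$, since $\alpha$ is even. For $k=2$ it is a Manin relation, unless some $a_i$ lies in $m\Z^d$, in which case the other two values of $\alpha$ agree. For $k>2$ put $\alpha'=\alpha(a_0+a_1)$. The cases $2$ and $k-1$ give
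$$(\alpha(a_0)-\alpha')(\alpha(a_1)-\alpha')=0,\qquad\prod_{i\ge2}(\alpha(a_i)-\alpha')=0.$$
The alternating sum is unchanged when $\alpha'$ is subtracted from every $\alpha(a_i)$, and after that each term vanishes.

Any spanning $(n+1)$-tuple is brought to this form by reordering and rescaling. Let $J\subset\cA$ be the ideal generated by the $\lg t$. By \eqref{eq:scale}, $\mu_v$ modulo $J$ is unchanged by rescaling. So we obtain a well-defined map $\bar\xi_V:\St(V)\otimes S(V)\to\cA/J$.

By Lemma \ref{lem:const} we have $J^2=0$. Hence, if the chosen generator of each line $\ell$ is multiplied by $t_\ell$, then \eqref{eq:scale} shows that $\mu_v(\phi)$ changes by
\begin{equation}\label{eq:anomaly}
-\sum_\ell\lg(t_\ell)\,\bar\xi_{V/\ell}\bigl(\res_\ell[v]\otimes\phi|_{X(V/\ell)}\bigr).
\end{equation}
This is a linear function of $[v]\in\St(V)$. Therefore \eqref{eq:cocycle} holds for arbitrary generators of $n+1$ distinct lines. For primitive vectors of which two are proportional, it follows from antisymmetry. So $\xi_L$ exists, and it is $\GL(L)$-invariant by construction. The difference $\xi_{L'}-\xi_L$ has the form \eqref{eq:anomaly}, and so vanishes on $\cP(V)$. This gives $G$-invariance on $\cP(V)$.

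For non-zero $a_i\in\Q^d/\Z^d$, the element $[v]\otimes\bigotimes_i1_{a_i+\hZ^d}$ lies in $\cP(V)$ and maps to $[a_1]\cdots[a_n]$. This gives surjectivity. The case $n=1$ was noted after \eqref{eq:scale}.

For $n=2$, the same formula defines a map $\cA_2\to\cP(V)_G$. Indeed, the distribution relations come from diagonal matrices, antisymmetry from exchanging $v_1$ and $v_2$, and the Manin relations from \eqref{eq:cocycle}. This map is onto by the description of the kernel in \eqref{eq:res2}, so it is the required inverse.
\end{proof}

\subsection{The interior part}

For $n=2,3$, let $\cZ_n^{(d)}$ be the image of the composite
$$H_{n-1}(G,S_V)\to\cP(V)_G\to\cA_n^{(d)},$$
where the first arrow is the connecting map of \eqref{eq:res2} or \eqref{eq:res3}.

\begin{proposition}\label{prop:int}
We have $\cZ_2^{(1)}=0$ and $\cZ_3^{(2)}=0$. As a representation of $\GL_2(\A)$, the space $\cZ_2^{(2)}$ is a quotient of $\bigoplus_{\pi\in\Pi}\pi$.
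\end{proposition}

\begin{proof}
Fix a basis of $V$ and let $L$ be the lattice it spans. An edge class $h\otimes\phi\in H_{n-1}(\Gamma,\C)\otimes S_V^\Gamma$ maps to $\xi_L(\partial h\otimes\phi)$, where $\partial:H_{n-1}(\Gamma,\C)\to\St(V)_\Gamma$ is the connecting map of \eqref{eq:lusztig}. Here we use that $\xi_L$ is $\Gamma$-invariant on all of $\St(V)\otimes S(V)$. So the image of the edge classes in $\cA_n$ is a quotient of
\begin{equation}\label{eq:edge}
(\cH^!\otimes S_V)_\bG=(\cH^!\otimes S(V))_\bG.
\end{equation}
The equality holds because $H_*(\bG,\cH^!)=0$, by (H2), (H4) and Lemma \ref{lem:local}(c).

\medskip\noindent\emph{The cases $n=d+1$.}
Refine the filtration \eqref{eq:filt} of $S_V$ by the rank $r$ at $p$, where $1\le r\le d<n$. Lemma \ref{lem:local}(b) gives $H_*(\bG,\cH_0\otimes S_V)=0$. By \eqref{eq:ss} and (H1), all of $H_{n-1}(G,S_V)$ consists of edge classes.

For a summand $\pi$ of $\cH^!$, choose an unramified prime and filter $S(V)$ by the rank at that prime. By (H4) and Lemma \ref{lem:local}(a),(c), we get $(\pi\otimes S(V))_\bG=0$. So \eqref{eq:edge} vanishes.

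\medskip\noindent\emph{The case $n=d=2$.}
Identify $x$ with the matrix whose rows are the $x(v_i)$. Filter $\cS(M_2(\Q_p))$ by applying the rank stratification to the Fourier transform $\hat\phi$, taken for the pairing $\operatorname{tr}(x^{\rm t}y)$. An element $g\in G_p$ acts on transforms by $\hat\phi(y)\mapsto\nu(g)^2\hat\phi(g^{-1}y)$.

After composing with the inverse transpose, which preserves widths, the pieces of rank $r=0,1$ become $\nu^{-2}\otimes\cS(Y_r)$. By Lemma \ref{lem:local}(a), they have no homology when tensored with an irreducible $\pi_p$ of width at most $1/2$. The piece of rank $2$ is isomorphic to $\cS(\GL_2(\Q_p))$ with its two translation actions: send $\hat\phi$ to the function $x\mapsto|\det y|^2\hat\phi(y)$, where $y=(x^{\rm t})^{-1}$. Consequently $H_i(G_p,\pi_p\otimes\cS(M_2(\Q_p)))$ is zero for $i>0$, and is the contragredient $\pi_p^\vee$ for $i=0$.

Apply the K\"unneth formula and pass to the limit over finite sets of primes. If $\pi$ lies in $\Pi$ or is a character of finite order, we find that $H_i(\bG,\pi\otimes S(V))=0$ for $i>0$, and that $(\pi\otimes S(V))_\bG$ is $\pi^\vee$ or $0$. So \eqref{eq:edge} is a quotient of $\bigoplus_{\pi\in\Pi}\pi$. Moreover, by \eqref{eq:ss}, $H_1(G,S(V))$ consists of edge classes.

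It remains to see that the edge classes of $H_1(G,S_V)$ account for all of $\cZ_2^{(2)}$. Let $\phi_0$ be the characteristic function of $M_2(\hZ)$. The classes $h\otimes\phi_0$ vanish, since $H_1(\GL_2(\Z),\C)=0$. Replacing $\phi$ by $\phi-\phi(0)\phi_0$, we see that every class in $H_1(G,S(V))$ comes from an edge class in $H_1(G,S_V)$. So $H_1(G,S_V)$ is spanned by edge classes and the image of $H_2(G,\C)$.

Since $K_2^M(\Q)$ is torsion, $H_2(G,\C)$ is the image of $H_2(\Q^\times,\C)$, where $\Q^\times$ rescales $v_1$; see \cite{Sus}. The map $f\mapsto f\otimes1_{\hZ^2}$ from $\cS(\A^2)$ to $S(V)$ is $\Q^\times$-equivariant, preserves the value at $0$, and carries $\cS(\A^2-0)$ into $S_{\Q v_1}$. Hence the image of $H_2(G,\C)$ in $H_1(G,S_V)$ lifts to $H_1(G,\bigoplus_\ell S_\ell)$. It therefore maps to zero in $\cP(V)_G$.
\end{proof}

\subsection{The boundary part}

Let $P_W\subset G$ be the stabilizer of a subspace $W$, and let $R_W=\Hom(V/W,W)$ be its unipotent radical. On smooth $R_W(\A)$-modules, coinvariants under $R_W$ and under $R_W(\A)$ agree and form an exact functor.

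Call a $\Q^\times$-module \emph{negligible} if each vector is killed by an element of $\C[\Q^\times]$ of non-zero augmentation. Equivalently, its localization at the augmentation ideal is zero. Localization is exact and preserves coinvariants, so negligible kernels and cokernels may be ignored when computing coinvariants.

The basic example is $M_p\otimes M^p$, where $p\in\Q^\times$ acts on $M_p$ by a scalar $p^k\ne1$ and $M^p$ is a smooth module for the ideles away from $p$. This is negligible because some power of $p$ fixes any given vector of $M^p$.

Let $t\in\Q^\times$ act on $\cS(\A)\otimes\nu$ by $f(z)\mapsto|t|^{-1}f(tz)$, where $|\cdot|$ is the norm on the finite ideles. Put
$$\cD=\cS(\PP^1(\A))\otimes(\cS(\A)\otimes\nu)_{\Q^\times}.$$
Choose, prime by prime, a continuous map $s:\PP^1(\A)\to\SL_2(\hZ)$ such that the second row of $s(\omega)$ spans $\omega$. Now let $d=2$ and $V=W\oplus\Q v$, with $\dim W\le2$. Write $x\in X(V)$ as $(x|_W,x(v))$, and define
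$$(\rho\phi)(\omega,y,z)=\int_\A\phi\bigl((0,y)s(\omega),\,(z,w)s(\omega)\bigr)\,dw,\qquad y\in\Hom(W,\A),\ z\in\A.$$

\begin{lemma}\label{lem:radon}
For $W=0$, the map $\rho$ induces an isomorphism $\cS(\A^2)_{\Q^\times}\simeq\cD$. For $\dim W=1,2$, it induces an isomorphism
$$\cP(W,V)_{P_W}\simeq\cA^{(1)}_{\dim W}\otimes\cD.$$
\end{lemma}

\begin{proof}
Let $\Q^\times$ act by rescaling $v$. Then $\rho$ is a $\GL(W)\times\Q^\times$-equivariant map
$$S(V)_{R_W}\to\cS(\PP^1(\A))\otimes\cS(\Hom(W,\A))\otimes(\cS(\A)\otimes\nu).$$
It is the restricted tensor product of local maps $\rho_p$ that preserve the standard unramified vectors. We examine $\rho_p$ according to the rank of $x|_W$.

On the piece of rank $2$ the map is zero. Here taking coinvariants means integrating over $x(v)\in\Q_p^2$, so $p$ acts by $p^2$.

On the piece of rank $1$, the pairs $(\omega,y)$ with $y\ne0$ parametrize $x|_W$. Taking coinvariants means integrating over $w$. So $\rho_p$ is an isomorphism onto the functions supported where $y\ne0$.

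On the piece of rank $0$, $\rho_p$ is the Radon transform $\cS(\Q_p^2)\to\cS(\PP^1(\Q_p)\times\Q_p)$. After Fourier transform it becomes pullback along the blow-up of the origin. So it is injective, and integration in $z$ identifies its cokernel with $\cS(\PP^1(\Q_p))/\C$. Again $p$ acts by $p^2$.

Thus $p$ acts by $p^2$ on the kernel and cokernel of $\rho_p$. Apply the $\rho_p$ one at a time and pass to the limit. This shows that $\rho$ has negligible kernel and cokernel, and settles the case $W=0$.

For $W\neq0$, the map $\rho$ commutes with restriction to $V/\ell$ for each $\ell\subset W$. So, up to negligible modules, it identifies $\cP(W,V)_{R_W}$ with $\cP^{(1)}(W)\otimes\cS(\PP^1(\A))\otimes(\cS(\A)\otimes\nu)$, where $\cP^{(1)}$ denotes $\cP$ for $d=1$. Take coinvariants under $\GL(W)\times\Q^\times$ and use Proposition \ref{prop:xi}.
\end{proof}

Define a linear form on $(\cS(\A)\otimes\nu)_{\Q^\times}$ by $\beta(1_{a+m\hZ})=\frac m2B_2(\{a/m\})$, where $B_2(x)=x^2-x+\frac16$ and the braces denote the fractional part.

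\begin{lemma}\label{lem:bern}
The forms $f\mapsto\beta(f(t\,\cdot))$, for $t\in\hZ^\times$, separate the points of $(\cS(\A)\otimes\nu)_{\Q^\times}$.
\end{lemma}

\begin{proof}
The Fourier series of $B_2$ gives $\beta(f)=\frac1{4\pi^2}\sum_{r\in\Q^\times}\hat f(r)r^{-2}$. An element $t\in\Q^\times$ acts on transforms by $\hat f(r)\mapsto|t|^{-2}\hat f(r/t)$.

Write $\hat f=F\otimes\bigotimes_{p\notin T}1_{\Z_p}$ for a finite set $T$ of primes. The quotient of $\cS(\prod_{p\in T}\Q_p)$ by $\cS(\prod_{p\in T}\Q_p^\times)$ has no coinvariants under the group generated by $T$, as in the basic example above. So without changing the class of $f$, we may assume that $F$ is even and supported on $\prod_{p\in T}\Z_p^\times$. Expand $F=\sum_\chi c_\chi\chi$ in even characters. Then
$$\beta(f(t\,\cdot))=\frac1{2\pi^2}\sum_\chi c_\chi L^T(2,\chi)\chi(t)^{-1}.$$
The Euler products $L^T(2,\chi)$ are non-zero, and the lemma follows.
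\end{proof}

\begin{lemma}\label{lem:line}
Let $\ell$ be a line. If $(d,n)=(1,2)$ then $H_0(P_\ell,S_\ell)=0$. If $(d,n)=(2,3)$ then $H_1(P_\ell,S_\ell)=0$.
\end{lemma}

\begin{proof}
It suffices to treat a graded piece $M=M_p\otimes M^p$ of \eqref{eq:filt}. Let $P'=\GL(V/\ell)\ltimes R_\ell$ be the normal subgroup of $P_\ell$ that acts trivially on $\ell$. At $p$, the map $x|_\ell$ is non-zero and spans a line in $\Q_p^d$. Taking $R_\ell$-coinvariants integrates the remaining coordinates of $x$ along this line. So, as a $\GL(V/\ell)$-module, $(M_p)_{R_\ell}$ is a direct sum of copies of
$$\nu\otimes\cS(\Hom(V/\ell,\Q_p^{d-1})).$$
If $(d,n)=(1,2)$, this shows that $M_{R_\ell}$ is negligible.

Let $(d,n)=(2,3)$. Apply Lemma \ref{lem:local}(a) to $V/\ell$ with $k=1$ and $r=0,1$. With (H3) and \eqref{eq:ss}, it gives $H_*(\GL(V/\ell),M_{R_\ell})=0$.

Next, $R_\ell$ is a union of lattices, each of which acts on $M$ through characters of finite order. So $H_1(R_\ell,M)=R_\ell\otimes_\Q M_{R_\ell}$. This module has no $\GL(V/\ell)$-coinvariants, because each vector of $M_{R_\ell}$ is fixed by a congruence subgroup, and such a subgroup has no coinvariants on $R_\ell$. By Hochschild-Serre, $H_0(P',M)=H_1(P',M)=0$, and hence $H_1(P_\ell,M)=0$.
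\end{proof}

\subsection{The proof of the presentation}

\begin{proof}[Proof of Theorem \ref{thm:pres}]
\emph{Degrees at least three.}
For $(d,n)=(1,2)$, use \eqref{eq:res2}, Shapiro's lemma and Lemma \ref{lem:line}. They give $\cA_2^{(1)}=\cZ_2^{(1)}$, which is zero by Proposition \ref{prop:int}.

Now take $(d,n)=(2,3)$. By Lemma \ref{lem:radon}, $H_0(P_W,\cP(W,V))=\cA_2^{(1)}\otimes\cD=0$ for a plane $W$. By Lemma \ref{lem:line}, $H_1(P_\ell,S_\ell)=0$. So the connecting map $H_2(G,S_V)\to\cP(V)_G$ of \eqref{eq:res3} is onto, and $\cA_3^{(2)}=\cZ_3^{(2)}=0$. Since $\cA^{(2)}$ is generated in degree one, it vanishes in all degrees $n\ge3$.

\medskip\noindent\emph{Degree one.}
This case is Kubert's theorem, and we recover it as follows. Let $\cyc:\cU^{(1)}\to\C^\times\otimes_\Z\C$ send $[a]$ to $1-e(a)$. For $\phi\in\cS(\A^2-0)$, the product expansion shows that the unit attached to $\mu(\phi)$ has
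\begin{equation}\label{eq:lead}
\text{order }\ \beta\Bigl(z\mapsto\int_\A\phi(z,w)\,dw\Bigr)\ \text{ in }q,\qquad\text{leading coefficient }\ \cyc\mu(\phi(0,\cdot)).
\end{equation}
If this unit is trivial, so are its translates by $\SL_2(\Z)$, which is dense in $\SL_2(\hZ)$. Taking the translates by $\operatorname{diag}(t,t^{-1})s(\omega)$, we see from Lemmas \ref{lem:bern} and \ref{lem:radon} that $\phi$ is zero in $\cS(\A^2)_{\Q^\times}$. By \eqref{eq:scale}, $\mu(\phi)$ is then a linear combination of the $\lg p$. These map to the primes, which are independent. So $\mu(\phi)=0$.

\medskip\noindent\emph{Degree two: tame symbols.}
Take $d=n=2$ and $\ell=\Q v_1$. By \eqref{eq:res2} and Proposition \ref{prop:xi}, $\cZ_2^{(2)}$ is the kernel of
$$\partial:\cA_2^{(2)}\to(S_\ell)_{P_\ell},\qquad\mu(\phi_1)\mu(\phi_2)\mapsto\phi_1\otimes\phi_2-\phi_2\otimes\phi_1\quad(\phi_i\in\cS(\A^2-0)).$$
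For $\g\in\SL_2(\hZ)$ define a map on $(S_\ell)_{P_\ell}$ by
$$\theta_\g(\phi)=(\cyc\mu\otimes\beta)\Bigl((y,z)\mapsto\int_\A\phi\bigl((0,y)\g,(z,w)\g\bigr)\,dw\Bigr).$$
This is locally constant in $\g$. By \eqref{eq:lead}, for $\g\in\SL_2(\Z)$ the composite $\theta_\g\partial$ is the tame symbol at the cusp $\g^{-1}\infty$, divided by the level.

Suppose $\alpha\in\cA_2^{(2)}$ has trivial tame symbols at all cusps. Then $\theta_\g\partial\alpha=0$ for every $\g\in\SL_2(\hZ)$. For $\g=\operatorname{diag}(t,t^{-1})s(\omega)$, the integral above is $(\rho\phi)(\omega,y/t,tz)$. By Bass's theorem \cite{Bass}, the map $\cyc$ is injective, and so is its composite with $y\mapsto y/t$. Lemma \ref{lem:bern} now gives $\rho\partial\alpha=0$ in $\cU^{(1)}\otimes\cD$, and Lemma \ref{lem:radon} gives $\partial\alpha=0$. Thus $\cZ_2^{(2)}$ is exactly the kernel of the tame symbols. It remains to show that it injects into $K$-theory.

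\medskip\noindent\emph{Degree two: the interior part.}
Put $F_\infty=\bigcup_NF_N$. The kernel of $K_2^M(F_\infty)\to K_2^M(k_\infty)$ is torsion \cite[Lemma III.6.1.3]{Wei}, so we may work in $K_2^M(F_\infty)\otimes\C$. The group $\GL_2(\A)$ acts on $F_\infty$, and the Siegel distribution on $\A^2-0$ is equivariant \cite[Theorem 1.8]{Col}.

Let $\cB$ be the span of all symbols of modular units in $F_\infty$. Inside it, let $\cK$ be the image of $\cA_2^{(2)}$, let $\cB_0$ be the span of the symbols with a constant entry, and let $\cB^{\rm ur}$ be the kernel of the tame symbols. Modulo torsion and constants, the Siegel units span all modular units \cite{KL}. So $\cB=\cK+\cB_0$. The Manin-Drinfeld theorem and Weil reciprocity give $\cB=\cB^{\rm ur}+\cB_0$. Hence $\cB/\cK$ and $\cK/(\cK\cap\cB^{\rm ur})$ are subquotients of $\cB_0$.

Each vector of $\cB_0$ satisfies $T_p=p+1$ for all primes $p\equiv1$ modulo a suitable integer. Indeed, for such $p$ the matrices defining $T_p$ fix the constants involved. They carry $1_{\Z_p^2}$ to $p+1$ functions whose sum is a sum of $p+1$ scalar translates of $1_{\Z_p^2}$. By $\Q^\times$-invariance, $T_p$ therefore acts on the Siegel units involved by $p+1$. In view of (H4), no $\pi\in\Pi$ is a subquotient of $\cB_0$.

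We now use Beilinson's theorem \cite{Bei}, in the form \cite[Theorem 1.1.2]{SS}. For each compact modular curve $X$ over $\Q$, the regulators of the traces of elements of $\cB^{\rm ur}$ span $H^1(X(\C),\R(1))^+\otimes\C$. These traces again lie in $\cB^{\rm ur}$, and the regulator is equivariant. So every $\pi\in\Pi$ is a subquotient of $\cB$. By the preceding two paragraphs, it is a subquotient of $\cK\cap\cB^{\rm ur}$, which is the image of $\cZ_2^{(2)}$.

By Proposition \ref{prop:int} we have surjections
$$\bigoplus_{\pi\in\Pi}\pi\longrightarrow\cZ_2^{(2)}\longrightarrow\cK\cap\cB^{\rm ur}.$$
The source is a sum of pairwise non-isomorphic irreducible representations, each of which occurs in the target. So the composite is injective, and therefore so is the second map.
\end{proof}

\begin{remark}
It is essential in Theorem \ref{thm:pres} to use all levels together. For a prime $p\ge5$, form the exterior algebra on the symbols $[a]=[-a]$, $0\neq a\in A(p)$, modulo the Manin relations of level $p$. This algebra has a graded derivation sending every $[a]$ to $1$. The derivation sends $[a][b][c]$ to $([a]-[c])([b]-[c])$. For $a=(0,\frac1p)$, $b=(\frac1p,0)$ and $c=(0,\frac2p)$, the tame symbol of the latter at $\infty$ is a non-zero rational power of $1+\zeta_p$. So $[a][b][c]$ is non-zero at level $p$, although it vanishes in $\cA^{(2)}$.
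\end{remark}

\end{document}
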